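# Scaling limit of the correlation function of the bilinear-biquadratic spin-1 chain at the AKLT point

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine rigorously the ground state spin correlation function of the spin-1 chain near the AKLT point, at all distances up to order $|\delta|^{-1/2}$, where $\delta$ is the strength of an isotropic perturbation. Divided by its AKLT value, it converges to a Bessel function. For the bilinear-biquadratic chain this proves that period-2 order in real space breaks down immediately beyond the AKLT point, while the peak of the structure factor is still at $\pi$. The wave number of the modulation is $c\sqrt\delta$. We derive a formula for $c$ and show that $10.8<c^2<12$.

## 1 Introduction

The spin-1 chain

$$
\mathcal H=\sum_i\left[\cos\gamma\; S_i\cdot S_{i+1}+\sin\gamma\,(S_i\cdot S_{i+1})^2\right]\tag{1.1}
$$

is a standard example of a gapped magnet in which frustration produces incommensurate short range order. At the AKLT point $\tan\gamma=1/3$ its ground state is known [1], and $C(r)=\langle S^z_0S^z_r\rangle$ equals

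$$
C_0(r)=\tfrac43\left(-\tfrac13\right)^r,\qquad r\ge1.\tag{1.2}
$$

Bursill, Xiang and Gehring [2] computed the Fourier transform $\tilde C(q)$ with the density matrix renormalisation group. They found that its peak leaves $\pi$ at $\tan\tilde\gamma=0.43806(4)$, and they assigned period 2 to the whole range $0\le\gamma\le\tilde\gamma$. Schollwöck, Jolicœur and Garel [3] then gave numerical evidence that $C(r)$ itself becomes incommensurate already at the AKLT point, which they identified as a *disorder point*.

Fáth and Sütő [4] proposed a phenomenological free boson theory. It predicts a Bessel function crossover (their equation (34)) with an undetermined coefficient. Nomura [5] studied the change from postulated analytic properties of $\tilde C(q)$. Murashima and Nomura [6] fitted the edge state splitting of short chains and obtained

$$(\pi-q)^2\approx(11.230\pm0.010)(\tan\gamma-\tfrac13).$$

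Related singularities occur in SU($N$) chains [7].

To our knowledge none of this has been proved. Yarotsky's theorem [8] near the AKLT point and the recent work on the Haldane gap at $\gamma=0$ [9] establish a gap. They do not determine the sign or the precise decay of $C(r)$. This leaves four questions.

1. Does the alternation of sign in (1.2) fail for every $\tan\gamma$ slightly above $1/3$?
2. At what distance does it fail, and what replaces it?
3. Can the coefficient fitted in [6] be derived from the Hamiltonian?
4. How do the answers depend on the perturbation?

We answer them for

$$
\mathcal H_\delta=\sum_i\left[S_i\cdot S_{i+1}+\tfrac13(S_i\cdot S_{i+1})^2+\delta V_i\right].\tag{1.3}
$$

Here the $V_i$ are the translates of a self-adjoint, rotation invariant operator $V$ on $R\ge2$ consecutive sites, which is real in the Cartesian basis. Let $C_\delta(r)$ be the correlation function of the infinite chain, and let $\langle\cdot\rangle_0$ be the AKLT state. Put

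$$
a=\tfrac18\left[(-3)^R\left\langle V e^{i\pi(S^z_1+\dots+S^z_R)}\right\rangle_0-\langle V\rangle_0\right].\tag{1.4}
$$

**Theorem.** *There is a constant $c>0$, independent of $V$ and given by (2.10), with $54/5<c^2<12$, such that for every fixed $K_0$*

$$
\lim_{\delta\to0}\ \max_{1\le r\le K_0|\delta|^{-1/2}}\left|\frac{C_\delta(r)}{C_0(r)}-J_0\big(c\,r\sqrt{a\delta}\big)\right|=0.\tag{1.5}
$$

*For $a\delta<0$ the Bessel function is $I_0(cr\sqrt{|a\delta|})$. For the chain (1.1), $\delta=\tan\gamma-\frac13$ and $a=1$.*

The proof uses the Kennedy–Tasaki transformation [10] and solves for the wavefunction by a fixed point argument, in the spirit of Kirkwood and Thomas [11]. It also uses a telescoping cancellation familiar from the matrix product ansatz [12], and a decomposition borrowed from the martingale method [13]. The main difficulty is to control errors relative to $3^{-r}$. No numerical computation is involved.

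Section 2 gives the method, the proof and the consequences for the periodicity.

## 2 Results for the spin-spin correlation function

Below, $K$ denotes constants that depend only on $V$. In Section 2.4 they may also depend on $K_0$.

### 2.1 The tiling method for spin chains

#### Known results

We use three facts.

**(A)** The open AKLT chain has four ground states and a gap bounded below uniformly in its length. On a ring of $L$ sites the ground state is unique. Its restriction to half of the ring is exponentially close in $L$ to $\langle\cdot\rangle_0$ [1].

**(B)** For small $|\delta|$ and large $L$, (1.3) on a ring has a unique ground state and a uniform gap. These states converge as $L\to\infty$. The limit has uniformly exponentially decaying correlations and local expectations analytic in $\delta$ [8, Theorems 1 and 3].

**(C)** For $L\ge8r$, the correlation function on the ring satisfies $|C_{\delta,L}(r)-C_\delta(r)|\le K/L$.

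Fact (C) is a standard consequence of (A), (B) and the spectral flow [14], which transports the ring ground states along the gapped path. Its generator is a sum of time integrals of the evolved $V_i$, with a weight decaying faster than any power. By the Lieb–Robinson bounds for the dynamics and the flow, the image of $S_0^zS_r^z$ is within $K/L$ of an operator supported within distance $L/8$ of these two sites. That operator is the same on all rings of length at least $L$, and (A) applies to it.

#### Product form of the AKLT state

Use the basis $|b\rangle$, $b=1,2,3$, in which $(S^j)_{bb'}=-i\epsilon_{jbb'}$, and regard the labels as the nonzero elements of $\mathbb Z_2^2$. Let $\mathcal V$ be the space of real functions of $b$, with the inner product of the uniform probability measure.

Write $\Omega=\chi_0$ for the constant function 1, and put $U=\Omega^\perp$. For $j=1,2,3$, let $\chi_j(b)$ be $1$ if $b=j$ and $-1$ otherwise. Then

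$$\chi_j=-\tfrac13\Omega+\tfrac{2\sqrt2}3e_j,$$

where the $e_j\in U$ are unit vectors at $120^\circ$. Distinct $\chi_j$ have overlap $-\frac13$. Let $M_j$ be multiplication by $\chi_j$, and abbreviate $\chi=\chi_3$, $e=e_3$. Powers of vectors are tensor powers.

Using Pauli matrices, define

$$
\mathcal W\psi=\sum_{b_1,\dots,b_L}\operatorname{Tr}(\sigma^{b_1}\cdots\sigma^{b_L})\,\psi(b_1,\dots,b_L)\,|b_1\dots b_L\rangle .
$$

Then $\mathcal W^*\mathcal W$ is proportional to $\sum_{j=0}^3M_j^{\otimes L}$.

A rotation invariant operator on consecutive sites preserves the sum of their labels. The associated product of Pauli matrices therefore changes only by a sign, which depends only on those sites. Moreover, $S_1\cdot S_2$ is the swap minus $Q=\sum_{b,b'}|bb\rangle\langle b'b'|$, and $(S_1\cdot S_2)^2=1+Q$. Hence

$$
\mathcal H_\delta\mathcal W=\mathcal W(2\tilde H+\text{const}),\qquad \tilde H=\sum_i(h_i+\delta v_i).\tag{2.1}
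$$

Here $1-h$ projects onto the functions of $b_1+b_2$, that is, onto the span of the four vectors $\chi_j^2$. The operator $v$ is real and symmetric. It commutes with each $M_j^{\otimes R}$ and with permutations of the three labels. Since $M_3=e^{i\pi S^z}$,

$$
\bar v:=\langle\Omega^R,v\Omega^R\rangle=\langle\chi^R,v\chi^R\rangle,\qquad (-3)^R\langle\chi^R,v\Omega^R\rangle-\bar v=4a.\tag{2.2}
$$

For $b=1,2$ we have $\sum_{b'}(S^z)_{bb'}\sigma^{b'}=\sigma^b\sigma^3=-\sigma^3\sigma^b$. With $F=|1\rangle\langle2|+|2\rangle\langle1|$, this gives

$$
S^z_0S^z_r\,\mathcal W=-\mathcal W\,\big(F\otimes M_3^{\otimes(r-1)}\otimes F\big),\qquad\langle\Omega,F\Omega\rangle=\tfrac23.\tag{2.3}
$$

We also need $h$ explicitly. Take an orthonormal basis $e,e'$ of $U$, and define

$$
s=\frac{ee+e'e'}{\sqrt2},\qquad
me=\frac{\Omega e-\sqrt2(ee-e'e')}{\sqrt5},\qquad
me'=\frac{\Omega e'+\sqrt2(ee'+e'e)}{\sqrt5}.
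$$

Thus $m:U\to\mathcal V\otimes U$ is an isometry. The kernel of $h$ is spanned by $\Omega^2$, $s$ and the vectors $u\Omega+\sqrt5\,mu$ with $u\in U$. So, for $u\in U$ and $\psi\in\mathcal V\otimes U$,

$$
h(u\Omega)=\tfrac56u\Omega+Bu,\qquad h\psi=k\psi+(B^*\psi)\Omega,\tag{2.4}
$$

where $B=-\frac{\sqrt5}6m$ and $k=1-ss^*-\frac56mm^*$.

#### Tilings

Consider series $A=\sum_{n\ge0}A_n$, where $A_n\in\mathcal V^{\otimes n}$ is invariant under permutations of the labels. Series are multiplied by the tensor product. Set

$$
|A|_\lambda=\sum_n\lambda^n\|A_n\|,\qquad \hat A(z)=\sum_n\langle\chi^n,A_n\rangle z^n,\qquad \langle A\rangle_\Omega=\sum_n\langle\Omega^n,A_n\rangle .
$$

The norm is submultiplicative and the other two maps are multiplicative. We use the same norm for scalar power series.

For $n\ge2$, let $\mathcal K_n$ consist of the invariant vectors whose first and last factors lie in $U$, and put $\mathcal K=\bigoplus_n\mathcal K_n$. For $2\le\lambda\le3$ there is a linear decomposition

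$$
A=\langle A\rangle_\Omega+\sigma+X_0(1-\Omega)+(1-\Omega)Y_0,\qquad\sigma\in\mathcal K,\tag{2.5}
$$

in which $\sigma$, $X_0$ and $Y_0$ have norms at most $K|A|_\lambda$. To obtain it, let $\partial$ contract the first factor with $\Omega$, with $\partial1=0$. This map has norm at most $1/\lambda$, and

$$A=(1-\Omega\partial)\sum_{i\ge0}\partial^iA-(1-\Omega)\sum_{i\ge1}\partial^iA.$$

Now apply the mirror identity to the first term. No component of length one remains, because $U$ has no invariant vector.

Let $\Phi=\Omega+\phi$, where $\phi\in\mathcal K$ has finitely many components, called *blocks*. The component $\Psi_n$ of $\Psi=(1-\Phi)^{-1}$ is the sum over all tilings of $n$ sites by blocks and single sites $\Omega$. Let $\Psi^{\rm ring}$ be the corresponding sum on a long ring of $L$ sites.

For an operator $O$ on consecutive sites, define $O[\Phi]$ by summing over $j\ge1$ and over all placements of $O$ within $\Phi^j$ that meet both the first and the last tile. Put

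$$G=h[\Phi]+\delta v[\Phi]-E\sum_n n\Phi_n .$$

Each term of $\tilde H$ meets one run of consecutive tiles. Hence $(\tilde H-EL)\Psi^{\rm ring}$ is the sum of the $L$ cyclic shifts of $(G\Psi)_L$. Suppose that

$$G=X(1-\Phi)+(1-\Phi)Y+Z,\tag{2.6}$$

where $X,Y,Z$ have only components shorter than $L$. Since $(1-\Phi)\Psi=\Psi(1-\Phi)=1$, the first two terms drop out of the cyclic sum. Therefore

$$\|(\tilde H-EL)\Psi^{\rm ring}\|\le L\sum_n\|Z_n\|\,\|\Psi_{L-n}\|.\tag{2.7}$$

We shall solve (2.6) with an exponentially small $Z$.

### 2.2 The linearised equation

#### One end of a long block

Let $\mathcal F_j$ be the complex Hilbert space of a half-infinite chain that equals $\chi_j$ far to the left and has its last factor in $U$. It is an orthogonal sum of *levels*. Level 1 is $\chi_j^\infty\otimes U$, and level $n\ge2$ is $\chi_j^\infty\otimes\chi_j^\perp\otimes\mathcal V^{\otimes(n-2)}\otimes U$. Define

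$$T_j(z)=\tfrac56+k+\sum h+z^{-1}B+zB^*,$$

where $k$ acts on the last bond, $h$ on every other bond, and $B$ on the last factor.

In $\mathcal F_3$ introduce the orthonormal vectors

$$f=\chi^\infty e=\chi^\infty\,\frac{2s-\sqrt5\,me}3,\qquad g_0=\chi^\infty\,\frac{\sqrt5\,s+2me}3,$$

and put $g=-\frac{\sqrt5}9g_0$. Then $kf=\frac5{54}f+\frac13g$, $Bf=\frac5{18}f+g$ and $B^*f=\frac5{18}f$. Relative to $\mathbb Cf\oplus f^\perp$ we thus have

$$
T_3(z)=\begin{pmatrix}\frac5{18}w&(\frac13+z)g^*\\ (\frac13+z^{-1})g&T'(z)\end{pmatrix},\qquad w=\tfrac{10}3+z+z^{-1}.\tag{2.8}
$$

**Lemma 1.** *For $\frac13\le|z|\le1$,*

$$\operatorname{Re}T_0(z)\ge0.012,\qquad \operatorname{Re}T'(z)\ge0.012+0.73\,g_0g_0^*.$$

*Proof.* In the real part, $B$ has a coefficient of modulus $\theta=\frac12(|z|+|z|^{-1})\le\frac53$. At the left end of the excited region, $h$ acts by the mirror image of (2.4), conjugated by $M_j$. That end therefore behaves like the right end with $\theta$ replaced by 1.

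Drop the interior bonds, which are positive. Bound each coupling between levels $n\ge2$ and $n+1$ using

$$2|\langle\psi_n,m^*\psi_{n+1}\rangle|\le\|\psi_n\|^2+\|m^*\psi_{n+1}\|^2.$$

On a level $n\ge3$, the right end then contributes

$$\tfrac56+k-\tfrac{\theta\sqrt5}6(1+mm^*)\ge1-\tfrac{\theta\sqrt5}3 .$$

The two ends together give at least $2-\frac{8\sqrt5}9>0.012$.

On level 2 there remains $\frac53-\frac{4\sqrt5}9>0.672$, plus the compression of $k\ge0$ to that level. The vector $g_0$ is an eigenvector of this compression with eigenvalue $\frac2{27}$, which gives a total above $0.742$. It couples to no level 1 vector orthogonal to $f$.

The remaining level 1 vectors are $\chi_j^\infty u$, with $u$ arbitrary if $j=0$ and $u=e'$ if $j=3$. They satisfy $s^*(\chi_ju)=0$ and $m^*(\chi_ju)=u/\sqrt5$. Each couples only to the level 2 part of $\chi_j^\infty mu$, which is an eigenvector of the compression of $k$ with eigenvalue $\frac13$. In the resulting $2\times2$ matrix, one diagonal entry is at least $\frac53-\frac\theta3\ge\frac{10}9$ and the other exceeds 1. The off-diagonal entry has modulus at most $\frac{1+\theta}3\le\frac89$. The matrix is therefore at least $\frac19$. ∎

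If $T$ is invertible and $\operatorname{Re}T\ge\alpha g_0g_0^*$ with $\alpha>0$, then testing on $T^{-1}g_0$ gives $|\langle g_0,T^{-1}g_0\rangle|\le1/\alpha$. Since $T'(-\frac13)$ is real,

$$\rho:=\langle g_0,T'(-\tfrac13)^{-1}g_0\rangle\quad\text{satisfies}\quad0<\rho\le\frac1{0.742}<\frac{27}{20}.\tag{2.9}$$

By (2.8), $\tilde f=f+\frac83T'(-\frac13)^{-1}g$ is a null vector of $T_3(-\frac13)$. Define

$$
\kappa=\frac{40}{27}-\frac23\langle g,\tilde f\rangle=\frac{40}{27}\Big(1-\frac{2\rho}{27}\Big),\qquad
c^2=\frac{16}\kappa=\frac{54/5}{1-2\rho/27}.\tag{2.10}
$$

The bounds $54/5<c^2<12$ follow from (2.9).

**Lemma 2.** *Let $\mathbf T_j=T_j\otimes1+1\otimes T_j$. On a neighbourhood of $\frac13\le|z|\le1$, the inverse $\mathbf T_0(z)^{-1}$ is analytic. So is $\mathbf T_3(z)^{-1}$, apart from a simple pole at $z=-\frac13$ whose residue has range $\mathbb C\,\tilde f\otimes\tilde f$.*

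*Proof.* The case $j=0$ follows from Lemma 1.

Let $\zeta$ lie in the spectrum of $T_3(z)$, with $\operatorname{Re}\zeta\le0.01$. Taking the Schur complement in (2.8) gives

$$\zeta=\tfrac5{18}w(1-\vartheta),\qquad \vartheta=\tfrac2{27}\langle g_0,(T'(z)-\zeta)^{-1}g_0\rangle,\qquad|\vartheta|\le\tfrac19 .\tag{2.11}$$

With $q=\arg z$ we have $\operatorname{Re}w\ge\frac53\sin^2q$ and $|\operatorname{Im}w|\le\frac83|\sin q|$. Thus $(\operatorname{Im}w)^2\le5\operatorname{Re}w$, and

$$\operatorname{Re}\zeta\ge\tfrac5{18}\Big(\tfrac89\operatorname{Re}w-\tfrac19\sqrt{5\operatorname{Re}w}\Big)>-0.005 .$$

The operator $T_3(z)$ is a bounded perturbation of a positive operator. So the spectrum of $\mathbf T_3(z)$ consists of the sums $\zeta+\zeta'$ of two points of the spectrum of $T_3(z)$ [15]. If such a sum vanishes, both points obey (2.11), and $w(2-\vartheta-\vartheta')=0$. This forces $z=-\frac13$.

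At that point (2.8) is triangular. Zero is an algebraically simple eigenvalue, and the rest of the spectrum has real part above $0.01$. By (2.11), the continued eigenvalue $\zeta(z)$ has a simple zero. If $P(z)$ is its spectral projection, then $\mathbf T_3^{-1}-P\otimes P/(2\zeta)$ is analytic near $-\frac13$. ∎

#### Both ends

Let $\Lambda\phi$ be the part of $h[\Omega+\phi]$ that is linear in $\phi$. Let $B_L$ and $B_R$ denote $B$ acting at the left and right ends of a block. By (2.4),

$$\Lambda\phi=\mathcal L\phi-(1-\Omega)y^L-y^R(1-\Omega),\qquad y^{L,R}=(\tfrac56+B_{L,R}^*)\phi .$$

Here $\mathcal L$ acts on $\mathcal K$ as $\frac53+B_L+B_R+B_L^*+B_R^*$, plus $k$ on the end bonds and $h$ on the interior bonds. On $\mathcal K_2=\mathbb Rs$ the bond term vanishes.

The estimate in Lemma 1, with $\theta=1$, gives $\mathcal L\ge2-\frac{2\sqrt5}3>\frac12$. As $\mathcal L$ is tridiagonal in the length with bounded off-diagonal part, the matrix elements of $\mathcal L^{-1}$ decay exponentially [16].

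**Lemma 3.** *Let $2\le\lambda<3$ and $\varepsilon=1-\lambda/3$. If $|\Sigma|_\lambda<\infty$ and $\langle\Sigma\rangle_\Omega=0$, then*

$$\Lambda\phi+\Sigma=X(1-\Omega)+(1-\Omega)Y\tag{2.12}$$

*has a solution with $\phi\in\mathcal K$, linear in $\Sigma$ and independent of $\lambda$, such that*

$$|\phi|_\lambda+|X|_\lambda+|Y|_\lambda\le K\big(|\Sigma|_\lambda+\varepsilon^{-1}|\hat\Sigma|_\lambda\big).\tag{2.13}$$

*For each $\eta>0$ there is a constant $K_\eta$, independent of $\lambda$, with*

$$|\hat X+\hat Y+\kappa\hat\phi|_\lambda\le\eta|\phi|_\lambda+K_\eta|\Sigma|_\lambda.\tag{2.14}$$

*Proof.* Decompose $\Sigma$ by (2.5), and take

$$\phi=-\mathcal L^{-1}\sigma,\qquad X=X_0-y^R,\qquad Y=Y_0-y^L.$$

Then (2.12) holds and $\sum_n\|\phi_n\|<\infty$. Since $h\chi^2=0$, equation (2.12) gives $(1+z/3)(\hat X+\hat Y)=\hat\Sigma$. Write $p=\hat\phi$ and $y=\hat y^L+\hat y^R$. It follows that

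$$|y|_\lambda\le K|\Sigma|_\lambda+\varepsilon^{-1}|\hat\Sigma|_\lambda.\tag{2.15}$$

*Separating the ends.* Fix an integer $\ell\ge1$ and put

$$\mu_n=\sum_{|i|\le\ell+1}\big(\|\phi_{n-i}\|+\|\sigma_{n-i}\|\big).$$

In this proof $o(1)$ refers to $n\to\infty$ at fixed $\ell$, uniformly in $\Sigma$.

Since $\mathcal L\phi=-\sigma$, the vectors $\phi_{n-i}$ with $|i|\le\ell$ have total interior bond energy at most $K\mu_n^2$. Count sites from the left end. Among disjoint intervals of length $\lfloor\sqrt n\rfloor$ in the middle third, some interval $I'$ carries energy $o(1)\mu_n^2$. By (A), each of these vectors is within $o(1)\mu_n$ of a sum of four terms, the $j$th of which equals $\chi_j$ at every site of $I'$. The four product vectors on $I'$ are orthonormal up to $o(1)$.

Let $I$ be $I'$ with two sites removed at each end. Define $\Gamma_j$ by contracting the sites of $I$ with $\chi_j$ and attaching an infinite tail of $\chi_j$ to each of the two remaining pieces. After reflecting the left piece, this gives a vector in $\mathcal F_j\otimes\mathcal F_j$. By permutation invariance,

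$$\|\phi_n\|^2=\|\Gamma_0\phi_n\|^2+3\|\Gamma_3\phi_n\|^2+o(1)\mu_n^2.\tag{2.16}$$

Compare $\mathcal L$ with multiplication of $\sum_{|i|\le\ell}z^{i-n}\Gamma_j\phi_{n-i}$ by $\mathbf T_j(z)$. The map $\Gamma_j$ intertwines all terms exactly, with two exceptions: the two bonds crossing the ends of $I$, and $B_L,B_L^*$, which shift $I$ by one site. These operators are bounded. They are intertwined up to $O(3^{-|I|})$ on the four product terms just described, so their total error is $o(1)\mu_n$. Restricting to $|i|\le\ell$ adds only hopping terms at $|i|=\ell$ and $|i|=\ell+1$.

*Inverting.* By Lemma 2, for some $\nu>0$ the three functions

$$\mathbf T_0^{-1},\qquad\big[1-(\tilde f\otimes\tilde f)(f\otimes f)^*\big]\mathbf T_3^{-1},\qquad(z+\tfrac13)\mathbf T_3^{-1}$$

are analytic on $(3+\nu)^{-1}\le|z|\le1+\nu$. Their coefficients of $z^{-i}$ are therefore at most $K\nu_i$, where $\nu_i=(3+\nu)^{-i}$ for $i\ge0$ and $\nu_i=(1+\nu)^{i}$ for $i<0$.

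Since $p_n=\frac89\langle f\otimes f,\Gamma_3\phi_n\rangle$, we obtain

$$\|\Gamma_0\phi_n\|+\big\|\Gamma_3\phi_n-\tfrac98p_n\tilde f\otimes\tilde f\big\|+\big\|\Gamma_3\phi_{n+1}+\tfrac13\Gamma_3\phi_n\big\|\le K\mathcal E_n,$$

where

$$\mathcal E_n=\sum_{|i|\le\ell}\nu_i\|\sigma_{n-i}\|+\sum_{\ell\le|i|\le\ell+1}\nu_i\|\phi_{n-i}\|+o(1)\mu_n .$$

The definition of $y$ and the formula for $Bf$ give

$$y_n=\tfrac53p_n+\tfrac89\big\langle\tfrac59f\otimes f+g\otimes f+f\otimes g,\ \Gamma_3\phi_{n+1}\big\rangle .$$

Now $\frac53-\frac13\big(\frac59+2\langle g,\tilde f\rangle\big)=\kappa$. Together with (2.16), this yields

$$|y_n-\kappa p_n|\le K\mathcal E_n,\qquad\|\phi_n\|\le K|y_n|+K\mathcal E_n,\tag{2.17}$$

with $K$ independent of $\ell$.

*Summing.* Sum (2.17) over $n\ge n_0$ with the bounded weights $\lambda^{\min(n,n_1)}$. Their consecutive ratios lie in $[1,3]$. The first part of $\mathcal E_n$ contributes at most $K|\sigma|_\lambda$. If first $\ell$ and then $n_0$ are large, the other parts contribute an arbitrarily small multiple of the weighted norms of $\phi$ and $\sigma$. The terms with $n<n_0$ are at most $K_{n_0}|\sigma|_\lambda$, because $\mathcal L\ge\frac12$.

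Absorb the small multiple of the norm of $\phi$, use (2.15), and let $n_1\to\infty$. This proves (2.13). The first inequality in (2.17) gives (2.14) in the same way. ∎

### 2.3 Application to the perturbed chain

From now on $o(\cdot)$ refers to $\delta\to0$, and for series it is measured in $|\cdot|_\lambda$. Choose

$$N=\lfloor|\delta|^{-3/4}\rfloor,\qquad\varepsilon=D|\delta|^{1/2},\qquad\lambda=3(1-\varepsilon),$$

where the constant $D$ is fixed below.

Let $G^N$ be $G$ without the terms in which $v$ or $E$ acts inside a single block longer than $N$. We solve

$$G^N=X(1-\Phi)+(1-\Phi)Y.\tag{2.18}$$

This is (2.12) with $\Sigma=G^N-\Lambda\phi+X\phi+\phi Y$. Write $\Theta=(\phi,X,Y)$, and let $|\Theta|_\lambda$ be the sum of the three norms.

The condition $\langle\Sigma\rangle_\Omega=0$ fixes $E=\delta\langle v[\Phi]\rangle_\Omega$. Only blocks inside the support of $v$ contribute to this expression, so $E=\delta\bar v+O(|\delta||\Theta|_\lambda)$.

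For $|\Theta|_\lambda\le1$, the source $\Sigma$ consists of four parts.

1. The constant term $\Sigma^0=\delta v\Omega^R-\delta\bar v\Omega$.
2. The terms $X\phi$, $\phi Y$ and $h$ acting at the junction of two blocks. Their norm is at most $K|\Theta|_\lambda^2$.
3. The terms $(\delta\sum_iv_i-En)\phi_n$ with $n\le N$. Their norm is at most $KN|\delta||\Theta|_\lambda$.
4. A remainder of norm at most $K|\delta||\Theta|_\lambda$.

In the product state $\chi^n$, each $v_i$ has mean $\bar v$ by (2.2), and $\sum_iv_i$ has variance $O(n)$. The contribution of part 3 to $\hat\Sigma$ therefore obeys the better bound

$$K|\delta|\big(\sqrt N+N|\Theta|_\lambda\big)|\Theta|_\lambda .$$

All four parts are polynomial in $\Theta$ and satisfy the corresponding Lipschitz bounds.

Both $N|\delta|$ and $\sqrt N|\delta|/\varepsilon$ tend to zero. By (2.13), the map sending $\Theta$ to the solution of (2.12) has Lipschitz constant at most $K\beta+o(1)$ on the ball $|\Theta|_\lambda\le\beta\varepsilon$. It sends 0 to a point of norm at most $K\varepsilon/D^2$. Fix a small $\beta<\frac14$ and then a large $D$. The map is then a contraction of the ball, which solves (2.18).

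Applying (2.13) to this solution with weight 2 gives $|\Theta|_2\le K|\delta|+o(1)|\Theta|_2$. Hence

$$|\Theta|_\lambda\le\beta\varepsilon,\qquad|\Theta|_2\le K|\delta|.\tag{2.19}$$

#### Reduction to a quadratic equation

Put $p=\hat\phi$, $x=\hat X+\hat Y$ and $\Delta=1+z/3$. Note that $|\Delta^{-1}|_\lambda=1/\varepsilon$.

All terms containing $h$ vanish under the hat map, so (2.18) gives

$$x(\Delta-p)=\hat\Sigma^0+o(\delta).$$

By (2.2), the polynomial $\hat\Sigma^0$ equals $4a\delta$ at $z=-3$. Thus $\hat\Sigma^0=4a\delta+\Delta\,O(\delta)$. Since $|\Sigma|_\lambda=o(\varepsilon)$, inequality (2.14) gives $x=-\kappa p+o(\varepsilon)$. Dividing by $\Delta$ and then substituting, we find

$$p=\Delta^{-1}(p^2-4a\delta/\kappa)+o(\varepsilon).$$

Without the error term, the right side is a contraction of the ball of radius $\beta\varepsilon$, with constant $2\beta$, provided $D$ is large. Its fixed point $p_0$ therefore satisfies

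$$p=p_0+o(\varepsilon),\qquad(\Delta-2p_0)^2=\Delta^2+c^2a\delta.\tag{2.20}$$

Finally, discard the components of $\phi,X,Y$ longer than $N$. Then (2.6) holds with a residual $Z$ whose components have lengths in $(N,RN]$, and $|Z|_\lambda\le KN$. Consequently

$$|Z|_2\le KN(2/\lambda)^N.\tag{2.21}$$

### 2.4 Results for the correlation function

#### Overlaps of tilings

Cut a pair of tilings, one for the bra and one for the ket, at every bond that lies inside no block. Call the pieces *clusters*. A matrix element of a product of single-site contractions factorises over clusters. Each factor is bounded by the *size* of the cluster, defined as the product of the norms of its blocks.

Weight a cluster of length $n$ by $\lambda^n$ times its size. We claim that the clusters containing a block have total weight $O(\varepsilon)$, and that those containing at least two blocks have total weight $o(\varepsilon)$.

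To see this, select from left to right a chain of $j$ overlapping blocks that covers the bonds of the cluster. If their lengths are $n_i$ and their overlaps are $d_i\ge1$, then $n=\sum n_i-\sum d_i$. By (2.19), summing over the unselected blocks costs at most

$$\exp(2n|\phi|_1)\le\exp(KjN|\delta|)=(1+o(1))^j .$$

Since $\sum_{d\ge1}\lambda^{-d}\le1$, chains of $j$ blocks contribute at most $(3\beta\varepsilon)^j$. For $j=1$, requiring an unselected block gives a further factor $o(1)$. This proves the claim.

A cluster consisting of one block $\phi_n$ opposite $\Omega^n$ has zero overlap. Therefore

$$\sum_n\|\Psi_n\|^2z^n=\frac1{1-z+o(\varepsilon)}.$$

The denominator has a real zero $z_*=1+o(\varepsilon)$. Its quotient by $z_*-z$ is $1+o(1)$ in $|\cdot|_2$. Hence, uniformly in $n$,

$$\|\Psi_n\|^2=z_*^{-n}(1+o(1)).\tag{2.22}$$

With $M_3^{\otimes n}$ inserted, the same cluster contributes $p_n$, and the block may lie in either the bra or the ket. So the numbers $t_n=\langle\Psi_n,M_3^{\otimes n}\Psi_n\rangle$ satisfy, through order $z^N$,

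$$\sum_nt_nz^n=\frac1{\Delta-2p+o(\varepsilon)}=\Delta^{-1}\Big[(1-2p_0\Delta^{-1})^{-1}+o(1)\Big].$$

The bracket has bounded norm, and the coefficients of $\Delta^{-1}$ have modulus at most $\lambda^{-n}$. By (2.20), for $n\le N$,

$$|t_n|\le K\lambda^{-n},\qquad t_n=[z^n]\,(\Delta^2+c^2a\delta)^{-1/2}+o(\lambda^{-n}).$$

For $n\le K_0|\delta|^{-1/2}$ we have $\lambda^{-n}\le K3^{-n}$, and therefore

$$
(-3)^nt_n=\sum_{j\ge0}\binom{-1/2}{j}\binom{n+2j}{2j}(c^2a\delta)^j+o(1)=J_0\big(cn\sqrt{a\delta}\big)+o(1).\tag{2.23}
$$

For the last step, the $j$th term differs from $(-c^2a\delta n^2/4)^j/j!^2$ by $o(1)$, uniformly in this range. It is also bounded by $(1-\varepsilon)^{-n}(c^2|a|/D^2)^j$, which is summable for large $D$.

#### Proof of the theorem

Take $L=\lceil\exp(|\delta|^{-2/3})\rceil$ and $1\le r\le K_0|\delta|^{-1/2}$. We evaluate $S_0^zS_r^z$ in the state $\mathcal W\Psi^{\rm ring}$, using (2.3).

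Two kinds of term are negligible. The first are pairs of tilings with no cut outside $[0,r]$. The second are the terms $M_j^{\otimes L}$, $j\ne0$, in $\mathcal W^*\mathcal W$. In both cases every site outside $[0,r]$ either lies in a block or contributes a factor of modulus $\frac13$. Their total is at most

$$K\lambda^{r+1-L}\exp(2L|\phi|_\lambda)\le2^{-L}.$$

In each remaining term, the clusters meeting $[0,r]$ form an arc. By (2.22), if the arc has length $n$, its complement contributes $z_*^{n-L}(1+o(1))$. Note that $z_*^r=1+o(1)$.

If sites $0$ and $r$ lie in no block, the arcs sum to $-\frac49t_{r-1}$. Otherwise an end cluster contains a block. The cluster estimate and the bound $|t_n|\le K\lambda^{-n}$ show that such arcs contribute $O(\varepsilon)\lambda^{-r}$. Here the parts extending outside $[0,r]$ give geometric sums with ratio $z_*/\lambda$.

The same argument without an observable gives the normalisation $z_*^{-L}(1+o(1))$. The expectation is therefore

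$$-\tfrac49t_{r-1}+o(3^{-r})=C_0(r)\Big[J_0\big(cr\sqrt{a\delta}\big)+o(1)\Big].\tag{2.24}$$

It remains to identify the state. By (2.1), (2.7), (2.21) and (2.22), the normalised vector $\mathcal W\Psi^{\rm ring}$ solves the eigenvalue equation of $\mathcal H_\delta$ with error at most $e^{-N/4}$.

Now vary the coupling from $0$ to $\delta$, keeping $N$, $\varepsilon$ and $L$ fixed. All the estimates hold uniformly, and the fixed point varies continuously. The approximate eigenvalue starts at the ground state energy and always lies within $e^{-N/4}$ of the spectrum. It cannot cross the uniform gap in (B). Hence our vector is within $Ke^{-N/4}$ of the ring ground state.

By (C), the expectation (2.24) differs from $C_\delta(r)$ by at most $Ke^{-N/4}+K/L=o(3^{-r})$. This proves (1.5).

For (1.1) we have $V=1+Q$. The identity contributes zero to (1.4). The operator $Q$ is three times the singlet projection, so it is unchanged on multiplication by the rotation in (1.4), and $\langle Q\rangle_0=1$. Thus $a=(9-1)/8=1$. ∎

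#### Peak position and periodicity

Consider (1.1) with small $\delta=\tan\gamma-\frac13>0$. By (1.5), $(-1)^rC(r)$ changes sign near $r=j_{0,n}/(c\sqrt\delta)$ for each fixed zero $j_{0,n}$ of $J_0$. In particular, the first distance $r_1$ at which the antiferromagnetic sign pattern fails satisfies

$$\lim_{\delta\downarrow0}r_1\sqrt\delta=j_{0,1}/c\in(0.69,\,0.74).$$

The large-argument form of $J_0$ shows that the scaling function has wave numbers $\pi\pm c\sqrt\delta$ and a prefactor $r^{-1/2}$.

For $\delta<0$ the sign alternates throughout the scaling range. The large-argument form of $I_0$ then corresponds to a decay rate $\ln3-c\sqrt{|\delta|}$.

The peak of $\tilde C$ does not register this change. By (B), as $\delta\to0$, $\tilde C(q)$ converges uniformly, with two derivatives, to

$$\frac{2(1-\cos q)}{5+3\cos q}.$$

This function has a unique, nondegenerate maximum at $\pi$. Since $\tilde C$ is symmetric about $\pi$, its unique maximum stays exactly at $\pi$ for small $|\delta|$.

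#### Further-neighbour exchange

For $V=S_0\cdot S_d$, use (2.3) and its analogues for the other two axes. Only the $z$ component contributes to the first expectation in (1.4), which equals $-\frac49$. Hence

$$a=\tfrac16(-3)^d-\tfrac12\left(-\tfrac13\right)^d.$$

The value $a=-\frac13$ at $d=1$ provides a check. It makes $a$ vanish when $V$ is the AKLT interaction itself, as it must.

For $d=2$ we get $a=\frac{13}9$. Consider the chain with unit bilinear coupling, biquadratic coupling $\alpha$ and next-nearest-neighbour coupling $J_2$, studied numerically in [17]. Along every ray from the AKLT point, the scaling function oscillates exactly when

$$\alpha-\tfrac13+\tfrac{13}9J_2>0 .$$

#### Comparison with earlier estimates

At $z=e^{iq}$, the entry $\frac5{18}w$ of (2.8) is the single-mode dispersion $\frac5{27}(5+3\cos q)$ of [18]. Neglecting $\rho$ in (2.10) amounts to that approximation, and gives the lower bound $54/5$.

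Retaining only the matrix element $\langle g_0,T'g_0\rangle=\frac{47}{27}$ gives $\rho\approx\frac{27}{47}$ and $c^2\approx11.28$. This last figure is an uncontrolled estimate and is not part of the theorem. The fitted value $11.230\pm0.010$ of [6] is close to it and lies inside the proved interval.

## 3 Summary and conclusions

We have derived the Bessel form proposed by Fáth and Sütő from the spin Hamiltonian, for every real isotropic finite-range perturbation of the AKLT chain, and we have identified its coefficient. For the bilinear-biquadratic chain close to $\tan\gamma=\frac13$, the conclusions are as follows.

1. For $\tan\gamma<\frac13$, the correlations alternate in sign throughout the scaling range. They exceed their AKLT values by the asymptotic factor $I_0(cr\sqrt{|\delta|})$.
2. For $\tan\gamma>\frac13$, they are modulated by $J_0(cr\sqrt\delta)$. Period-2 order first fails at a distance asymptotic to $j_{0,1}/(c\sqrt\delta)$.
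3. On both sides $\tilde C(q)$ peaks at $\pi$. The period-2 phase of [2] therefore contains two different real-space regimes, as argued numerically in [3].

The theorem concerns the limit $\delta\to0$ with $r\sqrt{|\delta|}$ bounded by an arbitrary constant. It does not give the asymptotics as $r\to\infty$ at fixed $\delta$, nor the value of $\tilde\gamma$.
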